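\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ret}{\mathsf{return}\,}
\newcommand{\lett}[3]{\mathsf{let}\;#1=#2\;\mathsf{in}\;#3}
\newcommand{\fold}{\mathsf{fold}\,}
\newcommand{\unfold}{\mathsf{unfold}\,}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\unf}{\mathsf{unf}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\bind}{\mathbin{\gg\!\!=}}
\newcommand{\dT}{\dot T}
\newcommand{\cT}{\overline T}
\newcommand{\hS}{\widehat S}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\Set}{\mathbf{Set}}
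\newcommand{\Meas}{\mathbf{Meas}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\thk}[1]{\lceil #1\rceil}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Fibrational Logical Relations without Step-Indices:\\ Recursive, Polymorphic and Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dagnino and Gavazzo proved a fundamental lemma for operational logical relations in a logical fibration, for a simply typed calculus with generic effects. They left polymorphism and recursive types open, and suggested that recursion may call for abstract step-indexing. We extend the lemma to a calculus with impredicative polymorphism, unrestricted recursive types and sums, and we use no step-indices. The result holds in every complete logical fibration and for every lifting of the monad, once the relation on computations is replaced by a canonical closure. The closure changes nothing for continuous liftings, such as the usual ones for partiality and discrete probability, and it changes nothing at ground types for admissible liftings. In general it cannot be omitted: for the Barr lifting of the powerset monad, the original clauses have no solution at a recursive type, and they fail to relate a fixed point combinator to itself. As instances we obtain differential logical relations for the whole calculus, including a version with continuous distributions.
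\end{abstract}

\section{Introduction}

A logical relation interprets each type as a relation on programs, and it does so by recursion on the type. When the relation is built on an operational semantics, it needs no denotational model. For this reason operational logical relations are a standard tool for languages that combine higher-order functions with effects. They are usually constructed anew for each language and each kind of relation.

Dagnino and Gavazzo \cite{DG24} gave a uniform account of them. Programs are evaluated in a cartesian category $\B$ by an arrow $\ev$ into a strong monad $T$. Relations are the objects of a logical fibration over $\B$, and effects are handled by a lifting $\dT$ of $T$. Computations of type $\sigma$ are related by
\begin{equation}\label{eq:dg}
R\un\sigma=\ev^*\,\dT(R\sigma).
\end{equation}
Their main theorem, the fundamental lemma, says that every program preserves $R$. Its instances include relations for stochastic calculi and differential logical relations, which attach higher-order distances to pairs of programs.

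The calculus of \cite{DG24} is simply typed, and its extension to polymorphic and recursive types is listed there as future work. The obstacle is that $R$ can no longer be defined by recursion on types. At a type such as $\mu\alpha.\alpha\to\sigma$ the defining clauses form an equation in which the unknown occurs negatively. The remedy suggested in \cite{DG24} is an abstract form of step-indexing \cite{AM01,Ahmed06}, which replaces that equation by one that counts evaluation steps.

In this paper we solve the equation without counting steps. The best statement one could hope for is that a solution satisfying \eqref{eq:dg} exists whenever $\dT$ is \emph{admissible}, meaning that each $\dT P$ contains $\bot$ and is closed under suprema of chains. We show that this statement is false. We then correct \eqref{eq:dg} by a closure, and prove the corrected statement for every lifting.

\subsection{Contribution}

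\subsubsection{The Fundamental Lemma, Recursively}
We work with call-by-value System~F extended with sums, recursive types and generic effects. To each lifting $\dT$ we associate an operator $\cT$ from predicates on values to predicates on computations. It is the least operator above $\ev^*\dT$ that respects evaluation, sequencing, divergence and limits of syntactic approximations. Theorem~\ref{thm:main} shows that, in every complete logical fibration and for every choice of predicates at base types:
\begin{itemize}
\item there is a logical relation with $R\un\sigma=\cT(R\sigma)$ that solves the equations for recursive types exactly;
\item it is unique on computations, on functions and on polymorphic values;
\item it satisfies the fundamental lemma, provided that the generic effects do.
\end{itemize}
By Theorem~\ref{thm:closure}, clause \eqref{eq:dg} holds at ground types if $\dT$ is admissible, and at all types if $\dT$ satisfies a stronger condition that we call continuity. Theorem~\ref{thm:counter} shows that admissibility alone does not give \eqref{eq:dg} at all types. The counterexample uses binary relations, nondeterministic choice, and a reflexive relation on a base type with four elements. It also shows that no construction, with or without indices, can both satisfy the fundamental lemma and keep the clauses of \cite{DG24} at simple types.

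\subsubsection{Recursive Differential Reasoning}
The fibration of differential relations over $\Set$ is complete, so we obtain effectful differential logical relations for the whole calculus (Corollary~\ref{cor:dlr}). The differential instance of \cite{DG24} assumes a cartesian closed base, which excludes measurable spaces. By taking programs as distances we obtain a differential logical relation in that case too, with an explicit self-distance for every program (Corollary~\ref{cor:stoch}).

\subsubsection{Assumptions}
To interpret the new types we assume more about the setting than \cite{DG24} does for simple types. The monad carries an order, so that evaluation can be a least fixed point. The fibration has small meets, so that we can quantify over predicates. Finally, we use the operational structure built from terms, over any countably distributive category, in place of an arbitrary one. All the examples of operational structures in \cite{DG24} are built from terms.

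\subsection{Related Work}
Our existence proof follows the method of Pitts \cite{Pitts96}: separate the positive and negative occurrences, take a fixed point, and identify its two halves using projections that converge to the identity. Syntactic projections go back to Mason, Smith and Talcott \cite{MST96}. Birkedal and Harper \cite{BH99}, Melli\`es and Vouillon \cite{MV05}, and Crary and Harper \cite{CH07} used them to build operational relations for recursive types, the last two works with polymorphism. These are the closest precedents for our construction. They concern set-theoretic relations on languages whose only effect is divergence. Johann, Simpson and Voigtl\"ander \cite{JSV10} treat algebraic effects generically, with polymorphism and recursive terms but without recursive types. For a general denotational treatment of recursive types see \cite{LNV22}.

Operational logical relations for effectful languages with recursive types, or without types, are usually step-indexed \cite{BBS13,BB15,WCGC18}. An abstract theory of step-indexed relations for higher-order GSOS is given in \cite{GMTU24}. Urbat \cite{Urbat25} uses fibrations to prove congruence of coinductive relations and metrics. The recent works \cite{BN26,SHN26} develop categorical and effect-generic logical relations for simply typed calculi.

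Lassen \cite{Lassen98} showed that applicative similarity for nondeterminism lacks syntactic continuity, and Levy \cite{Levy07} showed that, in the presence of \textsf{amb}, equivalent functions can have inequivalent fixed points. Our counterexample is similar in spirit, but it uses only erratic choice and rules out the existence of a logical relation.

Differential logical relations were introduced in \cite{DGY19}. They were extended to recursive terms in \cite{DG21} and to effects in \cite{DG22}; see \cite{DHP26} for a recent account. We know of no version that combines effects with recursive and polymorphic types. Programs are used as changes in \cite{DG21} and in the step-indexed relation of \cite{GRS19}.

\section{The Anatomy of a Recursive Semantics}\label{sec:op}

This section defines evaluation and proves the operational fact on which our results rest, Lemma~\ref{lem:approx}.

\subsection{A Calculus with Recursive and Polymorphic Types}
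Types, values and computations are given by
\begin{align*}
\sigma,\tau,\delta &::= \alpha\mid\zeta\mid 1\mid\sigma\times\tau\mid\sigma+\tau\mid\sigma\to\tau\mid\forall\alpha.\sigma\mid\mu\alpha.\sigma\\
v,w &::= x\mid\tup{}\mid\tup{v,w}\mid\inj_i v\mid\lambda x.t\mid\Lambda.t\mid\fold v\\
t,s &::= \ret v\mid\lett xts\mid vw\mid v[\,]\mid v.i\mid\mathsf{case}\;v\;\mathsf{of}\;(x.t_i)_{i=1,2}\mid\unfold v\mid\gamma(v).
\end{align*}
A type is \emph{ground} if it is built from base types $\zeta$ and $1$ by products and sums. We write $\kappa$ for ground types. There are countably many base types and effect symbols $\gamma:\kappa\to\kappa'$, and the latter include any primitive operations. Terms carry no type annotations. The typing rules are the usual ones of the fine-grained call-by-value calculus with sums, together with the following, where $\alpha$ is not free in $\Gamma$ in the first rule:
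\begin{gather*}
\frac{\Gamma\vdash t:\sigma}{\Gamma\vdash\Lambda.t:\forall\alpha.\sigma}\qquad
\frac{\Gamma\vdash v:\forall\alpha.\sigma}{\Gamma\vdash v[\,]:\sigma[\tau/\alpha]}\qquad
\frac{\Gamma\vdash v:\kappa}{\Gamma\vdash\gamma(v):\kappa'}\\[1ex]
\frac{\Gamma\vdash v:\sigma[\mu\alpha.\sigma/\alpha]}{\Gamma\vdash\fold v:\mu\alpha.\sigma}\qquad
\frac{\Gamma\vdash v:\mu\alpha.\sigma}{\Gamma\vdash\unfold v:\sigma[\mu\alpha.\sigma/\alpha]}
\end{gather*}
A \emph{parameter} is a variable of base type, and $\Delta$ ranges over environments of parameters. Parameters play the role of the constants of \cite{DG24}.

Reduction is the closure under evaluation contexts $K::=-\mid\lett xKt$ of the rules
\begin{gather*}
(\lambda x.t)v\to t[v/x],\qquad \lett x{\ret v}t\to t[v/x],\qquad (\Lambda.t)[\,]\to t,\\
\tup{v_1,v_2}.i\to\ret v_i,\qquad \mathsf{case}\;\inj_jv\;\mathsf{of}\;(x.t_i)_i\to t_j[v/x],\qquad \unfold(\fold v)\to\ret v.
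\end{gather*}
It is deterministic, preserves types, and never inspects a parameter. A computation $\Delta\vdash t:\sigma$ either \emph{diverges}, that is, reduces forever, or reduces to $\ret v$, or reduces to $K[\gamma(v)]$. With $\omega=\lambda x.\lett y{\unfold x}{yx}$, the computation $\Omega=\omega(\fold\omega)$ has every type and diverges.

\subsection{Operational Semantics: The Least Solution}
Let $\B$ be a \emph{countably distributive} category: it has finite products and countable coproducts, and the former distribute over the latter. Let $T$ be a strong monad on $\B$. For $g:X\to TY$ and $f:X\times Y\to TZ$, we write $g\bind f:X\to TZ$ for the strong Kleisli extension of $f$ composed with $\tup{\mathrm{id},g}$.

\begin{defi}
The monad $T$ is \emph{ordered} if each $\B(X,TY)$ is an $\omega$-complete partial order with a least element $\bot$, precomposition is strict and continuous, countable copairing is monotone, and $g\bind f$ is continuous in $g$ and in $f$ and strict in $g$.
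\end{defi}

Examples are partiality $X\mapsto X+\{\bot\}$, the powerset, and discrete subdistributions on $\Set$, and the monad of subprobability measures on the category $\Meas$ of measurable spaces. From now on $T$ is ordered.

Fix an object $S\zeta$ for each base type, and let $S\Delta$ be the product of the objects of the parameters in $\Delta$. A \emph{template} is a term whose free variables are parameters $z_1,\dots,z_k$, each occurring once and in this order. For a closed type $\sigma$ put
\[
S\sigma=\coprod_{\text{value templates }\Delta\vdash v:\sigma}S\Delta,\qquad
S\un\sigma=\coprod_{\text{computation templates }\Delta\vdash t:\sigma}S\Delta .
\]
In $\Set$ these are the sets of closed terms with constants from the sets $S\zeta$. In $\Meas$ they are the usual spaces of terms \cite{EPT18}.

Every term $\Delta\vdash t:\sigma$ is a renaming of a unique template, and so gives an arrow $St$ with domain $S\Delta$. By distributivity, a finite product of objects $S\sigma$ and $S\un\sigma$ is a coproduct of objects $S\Delta$, one for each tuple of templates. Hence any construction on terms with parameters that commutes with renaming defines an arrow out of such a product. Equations and inequalities between these arrows can be checked on templates.

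In this way substitution defines $St$, with domain $S\Gamma=\prod_{x:\tau\in\Gamma}S\tau$, for every term $\Gamma\vdash t:\sigma$ with closed types. We also obtain arrows $p_i:S(\sigma_1\times\sigma_2)\to S\sigma_i$ and $\unf:S(\mu\alpha.\sigma)\to S(\sigma[\mu\alpha.\sigma/\alpha])$, which send $\tup{v_1,v_2}$ to $v_i$ and $\fold v$ to $v$.

Fix an arrow $\gamma:S\kappa\to TS\kappa'$ for each effect symbol. Evaluation reduces a term up to its next effect and then interprets that effect, as in \cite{PP01}.

\begin{defi}\label{def:ev}
For a family of arrows $e:S\un\sigma\to TS\sigma$, define the family $\Psi e$ on terms $\Delta\vdash t:\sigma$ by
\[
\Psi e\circ St=\begin{cases}
\bot&\text{if $t$ diverges,}\\
\eta\circ Sv&\text{if }t\to^*\ret v,\\
(\gamma\circ Sv)\bind\bigl(e\circ S(K[\ret y])\bigr)&\text{if }t\to^*K[\gamma(v)],
\end{cases}
\]
where $y$ is a fresh variable of the result type of $\gamma$. The map $\Psi$ is continuous, and $\ev=\bigsqcup_j\Psi^j\bot$ is its least fixed point.
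\end{defi}

\begin{prop}\label{prop:laws}
If $t\to t'$ then $\ev\circ St=\ev\circ St'$. Moreover,
\begin{align*}
\ev\circ S(\ret v)&=\eta\circ Sv, & \ev\circ S(\gamma(v))&=\gamma\circ Sv,\\
\ev\circ S(v.i)&=\eta\circ p_i\circ Sv, & \ev\circ S(\unfold v)&=\eta\circ\unf\circ Sv,\\
\ev\circ S\Omega&=\bot, & \ev\circ S(\lett xts)&=(\ev\circ St)\bind(\ev\circ Ss).
\end{align*}
\end{prop}
\begin{proof}
We reason on templates. All claims but the last follow from $\ev=\Psi\ev$. For the last, write $\ev_j=\Psi^j\bot$ and $k=\ev\circ Ss$. We show by induction on $j$, for all $t$ and $s$, that
\[
\ev_j\circ S(\lett xts)\le(\ev\circ St)\bind k,\qquad
(\ev_j\circ St)\bind k\le\ev\circ S(\lett xts).
\]
If $j=0$ or $t$ diverges, both left sides are $\bot$. If $t\to^*\ret v$, then $\lett xts\to^*s[v/x]$, and both inequalities follow from the unit law. If $t\to^*K[\gamma(v)]$, then $\lett xts\to^*\lett x{K[\gamma(v)]}s$. Unfolding $\Psi$ once and using associativity of $\bind$ reduces both inequalities to the induction hypothesis for $K[\ret y]$ and $s$. Taking suprema over $j$ gives the equation.
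\end{proof}

Together with the arrow $(\lambda x.t,v)\mapsto t[v/x]$, these data form an operational structure in the sense of \cite{DG24} on the simply typed fragment.

\subsection{Approximating Programs}
For a possibly open type $\delta$ and $n\in\mathbb Z$ we define a computation $\pi^n_\delta(v)$, which copies $v$ down to depth $n$. We abbreviate $\lett yt{\pi^n_\delta(y)}$ to $\pi^n_\delta\{t\}$. Put $\pi^n_\delta(v)=\Omega$ for $n\le0$, and for $n\ge0$ put
\begin{align*}
\pi^{n+1}_\delta(v)&=\ret v\qquad\text{if $\delta$ is a variable, a base type or $1$,}\\
\pi^{n+1}_{\delta_1\times\delta_2}(v)&=\lett{x_1}{\pi^n_{\delta_1}\{v.1\}}{\lett{x_2}{\pi^n_{\delta_2}\{v.2\}}{\ret\tup{x_1,x_2}}},\\
\pi^{n+1}_{\delta_1+\delta_2}(v)&=\mathsf{case}\;v\;\mathsf{of}\;\bigl(x.\,\lett y{\pi^n_{\delta_i}(x)}{\ret\inj_iy}\bigr)_i,\\
\pi^{n+1}_{\mu\alpha.\delta}(v)&=\lett y{\pi^n_{\delta[\mu\alpha.\delta/\alpha]}\{\unfold v\}}{\ret\fold y},\\
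\pi^{n+1}_\delta(v)&=\ret\mathsf w^n_\delta(v)\qquad\text{if $\delta$ is a function type or a universal type.}
\end{align*}
Here, for all $n\in\mathbb Z$,
\[
\mathsf w^n_{\delta_1\to\delta_2}(v)=\lambda x.\,\lett y{\pi^n_{\delta_1}(x)}{\pi^n_{\delta_2}\{vy\}},\qquad
\mathsf w^n_{\forall\alpha.\delta}(v)=\Lambda.\,\pi^n_\delta\{v[\,]\}.
\]
If $v:\sigma$ and $\sigma$ is a substitution instance of $\delta$, these terms have type $\sigma$.

We need to follow the evaluation of a term containing projections for all depths at once. A \emph{scheme} is a term of the calculus extended with computations $\Pi^k_\delta(t)$ and values $W^k_\delta(v)$, where $k\in\N$, and where in the second form $\delta$ is a function type or a universal type. Each has the type of its argument, which must be a substitution instance of $\delta$. The label $\delta$ is not affected by type substitution.

For $n\in\N$, the term $t^{(n)}$ is obtained from a scheme $t$ by replacing every $\Pi^k_\delta(-)$ by $\pi^{n-k}_\delta\{-\}$ and every $W^k_\delta(-)$ by $\mathsf w^{n-k}_\delta(-)$. The term $t^{(\infty)}$ is obtained by erasing $\Pi$ and $W$. These operations commute with substitution. Templates of schemes give objects $\hS\sigma$ and $\hS\un\sigma$, and $t\mapsto t^{(n)}$ gives arrows
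\[
h_n:\hS\sigma\to S\sigma,\qquad h_n:\hS\un\sigma\to S\un\sigma\qquad(n\le\infty).
\]
For a ground type $\kappa$ we have $\hS\kappa=S\kappa$, and each $h_n$ is the identity on this object.

\begin{lem}[Approximation]\label{lem:approx}
There is an ascending chain $e_n:\hS\un\sigma\to T\hS\sigma$, with supremum $e_\infty$, such that $\ev\circ h_n=Th_n\circ e_n$ for all $n\le\infty$.
\end{lem}
\begin{proof}
We consider well-typed schemes whose free variables are parameters. For $m\in\N$, write $t\Rightarrow_mt'$ if $t^{(n)}\to^*t'^{(n)}$ for $m\le n\le\infty$ and $t^{(n)}$ diverges for $n<m$. These relations compose, the thresholds combining by maximum. They are closed under the contexts $K::=-\mid\lett xKt\mid\Pi^k_\delta(K)$, because each $K^{(n)}$ is an evaluation context.

\emph{Projecting a value.} Let $v$ be a value scheme whose type is an instance of $\delta$, and let $k\in\N$. We claim that there are $m\in\N$ and a value scheme $v'$ of the same type with the following properties: $v'^{(\infty)}=v^{(\infty)}$, and for finite $n$ the term $\pi^{n-k}_\delta(v^{(n)})$ reduces to $\ret v'^{(n)}$ if $n\ge m$ and diverges otherwise.

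The proof is by induction on $v$. If $\delta$ is a variable, a base type or $1$, take $v'=v$ and $m=k+1$. If it is a function type or a universal type, take $v'=W^{k+1}_\delta(v)$ and $m=k+1$. Otherwise $v$ is a pair, an injection or a fold, according to the shape of $\delta$. Apply the induction hypothesis with $k+1$ to its components, rebuild $v'$ with the same constructor, and let $m$ be the maximum of $k+1$ and the thresholds of the components.

\emph{Running a scheme.} A computation scheme that is neither $\ret v$ nor $K[\gamma(v)]$ is uniquely of the form $K[r]$, where $r$ is of one of two kinds. It may be a redex of the calculus. Contracting it is a \emph{proper} step, and it takes exactly one reduction step in every $K[r]^{(n)}$, $n\le\infty$. Otherwise $r$ is the left side of one of the \emph{administrative} steps
\[
\Pi^k_\delta(\ret v)\Rightarrow_m\ret v',\qquad
W^k_{\delta_1\to\delta_2}(f)\,v\Rightarrow_m\Pi^k_{\delta_2}(fv'),\qquad
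W^k_{\forall\alpha.\delta}(f)[\,]\Rightarrow_0\Pi^k_\delta(f[\,]).
\]
Here $v'$ and $m$ come from the claim, applied to $\delta$ in the first step and to $\delta_1$ in the second.

There are only finitely many consecutive administrative steps. Indeed, the first one leaves a $\mathsf{return}$ in focus under one $\Pi$ fewer, and the other two leave an application in focus with one $W$ fewer at its head. So an infinite run of $t$ has infinitely many proper steps, and then every $t^{(n)}$ diverges. A finite run gives $t\Rightarrow_m\ret v$ or $t\Rightarrow_mK[\gamma(v)]$, and then $t^{(n)}$ diverges exactly when $n<m$. Runs commute with renaming of parameters.

\emph{Evaluating a scheme.} For $n\le\infty$ define an operator $\Psi_n$ on families $\hS\un\sigma\to T\hS\sigma$ as follows. On a scheme $t$ it gives $\bot$ if $t^{(n)}$ diverges. Otherwise it is given by the second or third line of Definition~\ref{def:ev}, applied to the final scheme of the run of $t$. Let $e_n$ be the least fixed point of $\Psi_n$.

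By the description of runs, the continuous operators $\Psi_n$ form a chain with supremum $\Psi_\infty$. So the $e_n$ form a chain with supremum $e_\infty$. If $t^{(n)}$ does not diverge, its normal form is the $n$th instance of the final scheme of $t$. Comparing the three cases therefore gives $\Psi^j\bot\circ h_n=Th_n\circ\Psi_n^j\bot$ by induction on $j$. This uses $Th_n\circ\bot=\bot$, naturality of $\eta$, and $Th_n\circ(g\bind f)=g\bind(Th_n\circ f)$. Taking suprema over $j$ concludes the proof.
\end{proof}

\section{Recursive Logical Relations, Fibrationally}\label{sec:lr}

\subsection{Preliminaries on Fibrations}
We follow \cite{DG24}, and refer to \cite{Jacobs99} for background. A \emph{logical fibration} $p:\E\to\B$ is a fibration with finite products that is fibred cartesian closed and has right adjoints to reindexing along projections, subject to the Beck--Chevalley condition. For objects $P,Q$ over $X$, write $P\le Q$ if there is a vertical arrow $P\to Q$. A \emph{predicate} on $X$ is an object over $X$, taken up to the equivalence $P\le Q\le P$. An arrow $u$ of $\B$ lies below an arrow $P\to Q$ exactly when $P\le u^*Q$. The fundamental lemma asserts that such arrows exist, so it is a statement about predicates.

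\begin{defi}
A logical fibration is \emph{complete} if the predicates on each object form a small complete lattice and reindexing preserves meets.
\end{defi}

The fibres need not be posets or small categories. The fibrations of $k$-ary relations on sets, and on the underlying sets of measurable spaces, are complete. From now on $p$ is a complete logical fibration.

We use its internal logic, which has implication, universal quantification and small conjunctions. Thus $u(x)\in P$ denotes $u^*P$, the symbol $\vdash$ denotes $\le$, and a term of the calculus stands for the arrow that it defines. For $P$ on $S\sigma$ and $Q$ on $S\un\tau$ we put
\[
P\multimap Q=\{f:S(\sigma\to\tau)\mid\forall x\in P.\ fx\in Q\}.
\]

We fix a \emph{lifting} $\dT$ of the strong monad $T$, that is, a strong monad on $\E$ lying over $T$. We only use that $\dT$ is monotone, that $x\in P\vdash\eta x\in\dT P$, and the rule
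\begin{equation}\label{eq:lift}
\frac{y\in Q\vdash g(y)\in\dT P\qquad y\in Q,\ x\in P\vdash f(y,x)\in\dT P'}{y\in Q\vdash(g\bind f)(y)\in\dT P'}.
\end{equation}
On simple types, the logical relation of \cite{DG24} is determined by the predicates $R\zeta$, by clause \eqref{eq:dg}, and by
\begin{equation}\label{eq:simple}
R1=\top,\qquad R(\sigma\times\tau)=p_1^*R\sigma\wedge p_2^*R\tau,\qquad R(\sigma\to\tau)=R\sigma\multimap R\un\tau.
\end{equation}
(In \cite{DG24} the application $fx$ is contracted first. By Proposition~\ref{prop:laws} this makes no difference.)

\begin{defi}
A predicate $O$ on $TX$ is \emph{admissible} if $\vdash\bot\in O$ and $\bigwedge_na_n^*O\le(\bigsqcup_na_n)^*O$ for every chain $a_n:I\to TX$. The lifting $\dT$ is admissible if every $\dT P$ is.
\end{defi}

\subsection{Admissibility Is Not Enough}
In this subsection $T$ is the powerset monad on $\Set$, predicates are binary relations, and $\dT$ is the Barr lifting \cite{Barr70}. So two sets are related by $\dT P$ if every element of either set has a $P$-partner in the other. This lifting is admissible, since $\dT P$ is closed under unions. The set $\ev(t)$ consists of the \emph{outcomes} of $t$, the values returned by its finite executions.

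Take one base type, with $S\zeta=\{0,1,2,3\}$ and the reflexive relation
\[
R\zeta=\{(x,y)\mid x=y\text{ or }y=2\text{ or }(x,y)=(2,3)\}.
\]
Take two effect symbols. The first is a choice $1\to1+1$ with both outcomes, from which we define $t\oplus s$. The second is a deterministic operation $\mathsf{op}:\zeta\times\zeta\to\zeta$, given by
\[
\mathsf{op}(0,x)=1,\qquad\mathsf{op}(1,x)=x,\qquad\mathsf{op}(2,x)=\mathsf{op}(3,x)=2.
\]
It preserves $R\zeta$: if $(m,m')\in R\zeta$, then either $m'\in\{2,3\}$ or $m=m'\in\{0,1\}$. So, with equality on $1+1$, all constants and effects are related to themselves, as \cite{DG24} requires. Put
\[
U\tau=1\to\tau,\qquad\nu=\zeta\times UU\zeta,\qquad D=\mu\alpha.\alpha\to\nu.
\]
Write $\thk t$ for $\lambda x.t$ with $x:1$ fresh, and ${!v}$ for $v\tup{}$. Define
\[
\mathsf{self}(x)=\thk{\lett y{\unfold x}{yx}},\qquad
Y(f)=\mathsf{self}\bigl(\fold\lambda x.\,f\,\mathsf{self}(x)\bigr),\qquad
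\mathsf{fix}=\lambda f.\,\ret Y(f).
\]
Here $x:D$ and $f:U\nu\to\nu$. We have $Y(f):U\nu$ and ${!Y(f)}\to^*f\,Y(f)$.

\begin{thm}\label{thm:counter}
Let $R$ be defined on simple types by \eqref{eq:dg} and \eqref{eq:simple} from the data above.
\begin{enumerate}
\item The value $\mathsf{fix}$, of simple type $(U\nu\to\nu)\to U\nu$, is not related to itself.
\item No relation $P$ on $SD$ satisfies $P=\unf^*(P\multimap R\un\nu)$.
\end{enumerate}
\end{thm}
\begin{proof}
We construct related values $F,G:U\nu\to\nu$ such that $Y(F)$ and $Y(G)$ are not related. This gives (1) at once. It also gives (2). If $P$ were a solution, then $(x,x')\in P$ would imply that $\mathsf{self}(x)$ and $\mathsf{self}(x')$ are related. So $P$ would relate $\fold\lambda x.F\,\mathsf{self}(x)$ to $\fold\lambda x.G\,\mathsf{self}(x)$, and hence $Y(F)$ and $Y(G)$ would be related.

For a closed value whose type is built from $\zeta$ by $\times$ and $U$, define $\sem c=c$, $\sem{\tup{v,w}}=(\sem v,\sem w)$, and $\sem v=\{\sem w\mid w\in\ev({!v})\}$ for $v:U\tau$. By induction on the type, two values are related exactly when their denotations are related by the corresponding iterated lifting of $R\zeta$. With pattern matching as an abbreviation, define
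\begin{align*}
q_0&=\thk{\ret\thk{\ret0}},\qquad q_1=\thk{\ret\thk{\ret2\oplus\ret3}},\\
\mathsf{pad}(e)&=\thk{{!e}\oplus\ret\thk\Omega\oplus\ret\thk{\ret2}},\\
H_c(a)&=\bigl(\lett{\tup{m,e}}{{!a}}{\ret\tup{c,\mathsf{pad}(e)}}\bigr)\oplus\ret\tup{c,\mathsf{pad}(q_0)}\oplus\ret\tup{c,\mathsf{pad}(q_1)},\\
\mathsf{probe}(a)&=\bigl\lceil\ret\thk\Omega\ \oplus\ \ret\thk{\ret0\oplus(\lett{\tup{m,e}}{{!a}}{\ret m})}\\
&\qquad\oplus\ \bigl(\lett{\tup{m,e}}{{!a}}{\lett z{{!e}}{\ret\thk{\lett x{{!z}}{\mathsf{op}\tup{m,x}}}}}\bigr)\bigr\rceil,\\
F&=\lambda a.\,H_0(a)\oplus\ret\tup{1,\mathsf{probe}(a)},\qquad G=\lambda a.\,H_2(a).
\end{align*}
Then $\sem{\mathsf{pad}(e)}=\sem e\cup\{\emptyset,\{2\}\}$. If $M$ is the set of first components of $\sem a$, then
\[
\sem{\mathsf{probe}(a)}=\{\emptyset,\ \{0\}\cup M\}\cup\{\mathsf{op}(m,Z)\mid(m,\mathcal Z)\in\sem a,\ Z\in\mathcal Z\}.
\]

\emph{$F$ and $G$ are related.} Let $a$ and $b$ be related. The computations $H_0(a)$ and $H_2(b)$ are related, because $(0,2)\in R\zeta$, each $q_i$ is related to itself, and $\mathsf{pad}$ preserves the relation. It remains to find a partner for $\tup{1,\mathsf{probe}(a)}$ among the outcomes of $H_2(b)$.

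These outcomes denote the pairs $(2,\mathcal Z'\cup\{\emptyset,\{2\}\})$, where $\mathcal Z'$ is $\sem{q_0}$, $\sem{q_1}$, or a second component of $\sem b$. Every subset of $S\zeta$ is related to $\emptyset$ or to $\{2\}$, and both of these have a partner in $\sem{\mathsf{probe}(a)}$. So it suffices to find such a $\mathcal Z'$ in which every element has a partner in $\sem{\mathsf{probe}(a)}$. One of the following cases applies.
\begin{itemize}
\item If $M\subseteq\{0\}$, then $\{0\}\cup M=\{0\}$. Take $\mathcal Z'=\sem{q_0}$.
\item If $M$ meets $\{2,3\}$, then $\{0\}\cup M$ is related to $\{2,3\}$. Take $\mathcal Z'=\sem{q_1}$.
\item If $(1,\mathcal Z)\in\sem a$, then $\mathcal Z\subseteq\sem{\mathsf{probe}(a)}$. Take the second component of a partner of $(1,\mathcal Z)$ in $\sem b$.
\end{itemize}

\emph{$Y(F)$ and $Y(G)$ are not related.} By induction on the length of an execution, every second component of $\sem{Y(G)}$ contains $\{0\}$ or $\{2,3\}$. Let $a=Y(F)$. Then $M=\{0,1\}$, and the only outcome of ${!a}$ with first component $1$ is $\tup{1,\mathsf{probe}(a)}$.

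We show by induction on the length of an execution that every outcome of ${!\mathsf{probe}(a)}$ denotes $\emptyset$, $\{0,1\}$ or $\{1\}$. This is clear for the first two branches, and for the third branch when $m=0$. When $m=1$, the outcome has the same denotation as $z$, which is the outcome of a shorter execution of ${!\mathsf{probe}(a)}$.

The only set related to $\{0\}$ is $\{0\}$, and a set related to $\{2,3\}$ must contain $2$ or $3$. Hence $\tup{1,\mathsf{probe}(a)}$ has no partner among the outcomes of ${!Y(G)}$.
\end{proof}

The relation $R\zeta$ is not transitive, so the theorem does not conflict with the congruence of applicative bisimilarity \cite{Howe96}.

\subsection{Closing a Lifting}
We return to the general setting. Admissibility concerns limits in $TX$. But a computation can return a function that is itself only approximated, so we also need limits inside values.

\begin{defi}
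A predicate $P$ on $S\sigma$ or $S\un\sigma$ is \emph{closed} if $\bigwedge_{n\in N}h_n^*P\le h_\infty^*P$ for every infinite $N\subseteq\N$.
\end{defi}

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item Meets of closed predicates are closed, and every predicate on $S\kappa$, for $\kappa$ ground, is closed.
\item Reindexing along $p_i$ and $\unf$ preserves closed predicates.
\item Let $f(z,y)$ be the arrow that inserts a value or computation $z$ and a tuple of values $y$ into a fixed term. If $P$ is closed and $Q$ is arbitrary, then $\{z\mid\forall y\in Q.\ f(z,y)\in P\}$ is closed. In particular $Q\multimap P$ is closed.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) is immediate. For (3), inserting a scheme in place of $z$ gives an arrow $\hat f$ with $h_n\hat f(z,y)=f(h_nz,y)$ for all $n\le\infty$. Assume that $h_nz$ lies in the given predicate for all $n\in N$, and that $y\in Q$. Then $h_n\hat f(z,y)\in P$ for all $n\in N$, so $f(h_\infty z,y)=h_\infty\hat f(z,y)\in P$. Item (2) is proved in the same way, since a value scheme of product type is a pair and one of recursive type is a fold.
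\end{proof}

\begin{defi}\label{def:oplift}
An \emph{operational lifting} $C$ consists of a monotone map, for each closed type $\sigma$, from closed predicates on $S\sigma$ to closed predicates on $S\un\sigma$, such that:
\begin{itemize}
\item[(C1)] if $\ev\circ u=\ev\circ u'$, then $u^*CP=u'^*CP$;
\item[(C2)] $\ev^*\dT P\le CP$;
\item[(C3)] $t\in CP,\ k\in P\multimap CQ\vdash(\lett xt{kx})\in CQ$;
\item[(C4)] $\vdash\Omega\in CP$.
\end{itemize}
These conditions are preserved by pointwise meets, including the empty one. So there is a least operational lifting $\cT$, which we call the \emph{closure} of $\dT$.
\end{defi}

By Proposition~\ref{prop:laws} and (C1), membership in $CP$ is invariant under reduction. From (C2), and from (C3) with $k=\lambda x.s$, we get the rules
\[
\text{(return)}\quad x\in P\vdash\ret x\in CP,\qquad\quad
\text{(let)}\quad\frac{\varphi\vdash t\in CP\qquad\varphi,\ x\in P\vdash s\in CQ}{\varphi\vdash(\lett xts)\in CQ}.
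\]
We now compare $\cT$ with $\ev^*\dT$. The following condition does not mention the calculus.

\begin{defi}\label{def:cont}
The lifting $\dT$ is \emph{continuous} if $\vdash\bot\in\dT P$ for all $P$ and the following holds. Let $P$ be a predicate on $X$, and let $g_n,g:W\to X$ satisfy $\bigwedge_{n\in N}g_n^*P\le g^*P$ for every infinite $N\subseteq\N$. Then, for every chain $a_n:I\to TW$ with supremum $a$,
\[
\bigwedge_n(Tg_n\circ a_n)^*\dT P\le(Tg\circ a)^*\dT P.
\]
\end{defi}

Taking $g_n=g=\mathrm{id}$ shows that continuous liftings are admissible.

\begin{thm}\label{thm:closure}
\begin{enumerate}
\item If $P_0$ is a predicate on $S\kappa$, with $\kappa$ ground, and $\dT P_0$ is admissible, then $\cT P_0=\ev^*\dT P_0$.
\item We have $\cT=\ev^*\dT$ if and only if, for every closed $P$, the predicate $\ev^*\dT P$ is closed and contains $\Omega$.
\item If $\dT$ is continuous, then $\cT=\ev^*\dT$.
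\end{enumerate}
\end{thm}
\begin{proof}
For (2), the operator $\ev^*\dT$ is monotone and satisfies (C1) and (C2). It satisfies (C3) by \eqref{eq:lift} and the last law of Proposition~\ref{prop:laws}. So the stated condition says exactly that it is an operational lifting, and in that case it is the least one by (C2).

For (3), let $P$ be closed and $N$ infinite. Lemma~\ref{lem:approx} and continuity along the subsequence $N$ give
\[
\bigwedge_{n\in N}h_n^*\ev^*\dT P=\bigwedge_{n\in N}(Th_n\circ e_n)^*\dT P\le(Th_\infty\circ e_\infty)^*\dT P=h_\infty^*\ev^*\dT P.
\]
Since $\Omega$ evaluates to $\bot$, (2) applies.

For (1) we compare $\cT$ with a biorthogonal lifting in the style of \cite{PS98,Kat05}. Put $O=\ev^*\dT P_0$. At type $\kappa$, Lemma~\ref{lem:approx} reads $\ev\circ h_n=e_n$, so $O$ is closed by admissibility. Define
\[
CP=\{t\mid\forall k\in P\multimap O.\ (\lett xt{kx})\in O\}.
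\]
This is monotone in $P$, and it is closed by Lemma~\ref{lem:closed}. The evaluation of $\lett xt{kx}$ is $\ev(t)\bind\ev(kx)$. This gives (C1) directly, (C2) by \eqref{eq:lift}, and (C4) by strictness.

For (C3), assume $t\in CP$, $k\in P\multimap CQ$ and $k'\in Q\multimap O$. Then $k''=\lambda x.\lett y{kx}{k'y}$ lies in $P\multimap O$, so $(\lett xt{k''x})\in O$. By associativity this term has the same evaluation as $\lett y{(\lett xt{kx})}{k'y}$, as required.

Thus $C$ is an operational lifting. Taking $k=\lambda x.\ret x$ shows $CP_0\le O$. Hence $O\le\cT P_0\le CP_0\le O$.
\end{proof}

\begin{exa}[Partiality and discrete probability]\label{ex:barr}
Consider $k$-ary relations on sets, with $k$ finite. The Barr lifting $\dT P$ consists of the tuples of projections of elements of $TP$, which are called couplings. The hypothesis of Definition~\ref{def:cont} says that a tuple lying in infinitely many $g_n^*P$ lies in $g^*P$. Let $a^j_n\in TW$, for $1\le j\le k$, be chains with suprema $a^j$, and suppose that the elements $b^j_n=Tg_n(a^j_n)$ have a coupling $c_n\in TP$ for each $n$.

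For partiality, either all $a^j$ are $\bot$, or from some $n$ on all $a^j_n$ are defined and equal to $a^j$. In the second case $(a^j)_j\in g^*P$. So the lifting is continuous.

For subdistributions, put
\[
c'_n(w_1,\dots,w_k)=c_n(g_nw_1,\dots,g_nw_k)\prod_j\frac{a^j_n(w_j)}{b^j_n(g_nw_j)},
\]
reading the value as $0$ if a denominator vanishes. This is a coupling of $(a^j_n)_j$ supported in $g_n^*P$. All the $c'_n$ are supported in one countable set, so a subsequence converges pointwise to some $c$. For finite $W_0\subseteq W$, the mass of $c'_n$ outside $W_0^k$ is at most $\sum_ja^j(W\setminus W_0)$, uniformly in $n$. So $c$ has marginals $a^j$. Every tuple in the support of $c$ lies in infinitely many $g_n^*P$, and hence in $g^*P$. The image of $c$ under $g$ is the required coupling, so this lifting is continuous too.
\end{exa}

\begin{exa}[Continuous probability]\label{ex:giry}
Let $\B=\Meas^k$, with subprobability measures in each component. Let the predicates on $(X_1,\dots,X_k)$ be all the subsets of $\prod_jX_j$. Fix a closed set $H\subseteq[0,1]^k$ that contains $0$. A \emph{test} for $P$ is a tuple of measurable maps $f_j:X_j\to[0,1]$ that sends $P$ into $H$. Put $(\mu_j)_j\in\dT P$ if $(\int f_j\,d\mu_j)_j\in H$ for every test. This is a codensity lifting in the sense of \cite{KSU18}.

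The unit clearly preserves predicates. Rule \eqref{eq:lift} holds because, for each $y\in Q$, integrating a test for $P'$ against the kernels $f(y,-)$ gives a test for $P$. Integrals converge along chains and $H$ is closed, so the lifting is admissible. Restricting to the diagonal of $\Meas^2$, with $H=\{(r,r)\mid r\in[0,1]\}$, gives an admissible lifting to the fibration of relations on measurable spaces used in \cite{DG24}.
\end{exa}

\subsection{Existence, Uniqueness and the Fundamental Lemma}
Fix an operational lifting $C$, for instance $\cT$, and a predicate $R\zeta$ on each $S\zeta$. A \emph{candidate} is a closed type $\tau$ together with a closed predicate $P$ on $S\tau$. An \emph{extended type} $A$ is a closed type in which candidates may occur as atoms. Replacing each candidate by its type gives an ordinary type $|A|$. Candidates form a set, and so do extended types. We let $\theta$ range over maps from type variables to extended types.

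\begin{defi}\label{def:lr}
A \emph{logical relation} assigns to each extended type $A$ a closed predicate $RA$ on $S|A|$. It is the given predicate at base types, it is $P$ at a candidate $P$, and with $R\un A=C(RA)$ it satisfies
\begin{align*}
R1&=\top, & R(A\times B)&=p_1^*RA\wedge p_2^*RB,\\
R(A\to B)&=RA\multimap R\un B, & R(A_1+A_2)&=\bigwedge\{P\text{ closed}\mid RA_i\le\inj_i^*P\text{ for }i=1,2\},\\
R(\mu\alpha.A)&=\unf^*R(A[\mu\alpha.A/\alpha]), & R(\forall\alpha.A)&=\bigwedge_{\text{candidates }P}\{f\mid f[\,]\in R\un{A[P/\alpha]}\}.
\end{align*}
It is \emph{stable} if $x\in R\kappa\vdash\gamma x\in\dT(R\kappa')$ for every effect $\gamma:S\kappa\to TS\kappa'$.
\end{defi}

On ground types $R$ is determined by the predicates $R\zeta$, so stability is a condition on the initial data. For relations on sets, $R(A_1+A_2)$ is simply the union of the images of the $RA_i$, which is closed because the $h_n$ preserve injections.

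\begin{thm}[Fundamental Lemma]\label{thm:main}
Let $T$ be an ordered monad on a countably distributive category $\B$, let $p:\E\to\B$ be a complete logical fibration, and let $\dT$ be a lifting of $T$. Let $C$ be $\cT$ or any other operational lifting, and let the predicates $R\zeta$ be arbitrary.
\begin{enumerate}
\item A logical relation $R$ exists.
\item Any two logical relations have the same predicates $R\un A$. Hence they agree at all function types and universal types.
\item If $R$ is stable, then for every computation $\Gamma\vdash t:\sigma$ and every $\theta$ there is an arrow $R(\Gamma\theta)\to R\un{\sigma\theta}$ in $\E$ above $St$, where $R(\Gamma\theta)$ is the product of the $R(\tau\theta)$ for $x:\tau$ in $\Gamma$. The same holds for values, with codomain $R(\sigma\theta)$.
\end{enumerate}
For $C=\cT$, clause \eqref{eq:dg} holds at ground types if $\dT$ is admissible, and at all types if $\dT$ is continuous.
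\end{thm}

We first prove a lemma that is used in all three parts. Let $L$ be the complete lattice of families $X=(X_A)_A$ of closed predicates, indexed by extended types. For $Y,X\in L$ let $\Phi(Y,X)_A$ be the right side of the clause for $A$, with $Y$ in place of $R$ at the domain of a function type and $X$ in place of $R$ elsewhere. At base types and candidates it is the prescribed predicate. By Lemma~\ref{lem:closed}, $\Phi(Y,X)\in L$. The map $\Phi$ is antitone in $Y$ and monotone in $X$, and logical relations are the solutions of $R=\Phi(R,R)$. Call a pair $(X,Y)$ \emph{twisted} if $X=\Phi(Y,X)$ and $Y=\Phi(X,Y)$. If $(X,Y)$ is twisted, so is $(Y,X)$.

\begin{lem}\label{lem:rigid}
Let $(X,Y)$ and $(X',Y')$ be twisted and let $\delta$ be a type. Suppose that $\theta$ and $\theta'$ satisfy $|\theta\alpha|=|\theta'\alpha|$ and $X_{\theta\alpha}=Y_{\theta\alpha}=X'_{\theta'\alpha}=Y'_{\theta'\alpha}$ for every $\alpha$ free in $\delta$. Then $CX_{\delta\theta}=CX'_{\delta\theta'}$.
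\end{lem}
\begin{proof}
We prove by induction on $n\in\N$, for all data satisfying the hypotheses, that
\begin{equation}\label{eq:proj}
x\in X_{\delta\theta}\vdash\pi^n_\delta(x)\in CX'_{\delta\theta'}.
\end{equation}
By (let), this implies
\begin{equation}\label{eq:projc}
t\in CX_{\delta\theta}\vdash\pi^n_\delta\{t\}\in CX'_{\delta\theta'}.
\end{equation}
For $n=0$, \eqref{eq:proj} is (C4). For $n+1$ we distinguish cases on $\delta$.

\emph{A variable, a base type, or $1$.} Here $X_{\delta\theta}=X'_{\delta\theta'}$, and (return) applies.

\emph{$\delta=\delta_1\times\delta_2$.} From $p_ix\in X_{\delta_i\theta}$ we get $x.i\in CX_{\delta_i\theta}$ by (return) and (C1). So $\pi^n_{\delta_i}\{x.i\}\in CX'_{\delta_i\theta'}$ by \eqref{eq:projc}. If $x_i\in X'_{\delta_i\theta'}$ for $i=1,2$, then $\tup{x_1,x_2}\in X'_{\delta\theta'}$. We conclude by (return) and two uses of (let).

\emph{$\delta=\mu\alpha.\delta_0$.} Put $\delta_1=\delta_0[\delta/\alpha]$, so that $\delta_1\theta$ and $\delta_1\theta'$ are the unfoldings of $\delta\theta$ and $\delta\theta'$. As in the previous case, $\pi^n_{\delta_1}\{\unfold x\}\in CX'_{\delta_1\theta'}$. If $y\in X'_{\delta_1\theta'}$, then $\fold y\in X'_{\delta\theta'}$. We conclude by (return) and (let).

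\emph{$\delta=\delta_1+\delta_2$.} The predicate $\{x\mid\pi^{n+1}_\delta(x)\in CX'_{\delta\theta'}\}$ is closed by Lemma~\ref{lem:closed}. By the clause for sums, it suffices to show that it contains $\inj_ix$ for $x\in X_{\delta_i\theta}$. The term $\pi^{n+1}_\delta(\inj_ix)$ reduces to $\lett y{\pi^n_{\delta_i}(x)}{\ret\inj_iy}$. This lies in $CX'_{\delta\theta'}$ by the induction hypothesis, (return) and (let).

\emph{$\delta=\delta_1\to\delta_2$.} Assume $f\in X_{\delta\theta}=Y_{\delta_1\theta}\multimap CX_{\delta_2\theta}$. By (return) it suffices to show that $\mathsf w^n_\delta(f)\in Y'_{\delta_1\theta'}\multimap CX'_{\delta_2\theta'}$. Assume $x\in Y'_{\delta_1\theta'}$. The induction hypothesis for the pairs $(Y',X')$ and $(Y,X)$, with $\theta'$ and $\theta$ exchanged, gives $\pi^n_{\delta_1}(x)\in CY_{\delta_1\theta}$. For $y\in Y_{\delta_1\theta}$ we have $fy\in CX_{\delta_2\theta}$, so $\pi^n_{\delta_2}\{fy\}\in CX'_{\delta_2\theta'}$ by \eqref{eq:projc}. Now (let) and (C1) give $\mathsf w^n_\delta(f)\,x\in CX'_{\delta_2\theta'}$.

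\emph{$\delta=\forall\alpha.\delta_0$.} Assume $f\in X_{\delta\theta}$ and let $P$ be a candidate. Let $\theta_P$ and $\theta'_P$ be $\theta$ and $\theta'$ updated with $\alpha\mapsto P$. They satisfy the hypotheses for $\delta_0$, since all four families take the value $P$ at $P$. We have $f[\,]\in CX_{\delta_0\theta_P}$, so $\mathsf w^n_\delta(f)[\,]\in CX'_{\delta_0\theta'_P}$ by \eqref{eq:projc} and (C1). Thus $\mathsf w^n_\delta(f)\in X'_{\delta\theta'}$, and (return) applies.

This completes the induction. Let $q$ be the arrow $t\mapsto\Pi^0_\delta(t)$ from computations to schemes. Then $h_n(qt)=\pi^n_\delta\{t\}$ for finite $n$, and $h_\infty(qt)=t$. Since $CX'_{\delta\theta'}$ is closed, \eqref{eq:projc} gives $CX_{\delta\theta}\le CX'_{\delta\theta'}$. The converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every extended type has the form $\delta\theta$, where $\theta$ sends variables to candidates. So Lemma~\ref{lem:rigid}, with $\theta'=\theta$, gives $CX_A=CX'_A$ for every $A$ and all twisted pairs $(X,Y)$ and $(X',Y')$. Applied to $(R,R)$ and $(R',R')$, this proves the first claim of (2), and with it agreement at universal types.

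Next, for closed predicates $P$, $P'$ and $Q$,
\begin{equation}\label{eq:dom}
CP=CP'\quad\text{implies}\quad P\multimap CQ=P'\multimap CQ.
\end{equation}
Indeed, assume $f\in P\multimap CQ$ and $x\in P'$. Then $\ret x\in CP'=CP$, so $(\lett y{\ret x}{fy})\in CQ$ by (C3), and $fx\in CQ$ by (C1). The converse is symmetric. This gives agreement at function types and completes (2).

For (1), the map $(Y,X)\mapsto(\Phi(X,Y),\Phi(Y,X))$ is monotone on the complete lattice $L^{\mathrm{op}}\times L$. By the Knaster--Tarski theorem there is a twisted pair $(X,Y)$. Comparing it with the twisted pair $(Y,X)$ gives $CX_A=CY_A$ for all $A$. The first argument of $\Phi$ is used only at domains of function types, so \eqref{eq:dom} gives $X=\Phi(Y,X)=\Phi(X,X)$. Hence $X$ is a logical relation.

For (3), we prove $\vec x\in R(\Gamma\theta)\vdash t\in R\un{\sigma\theta}$, and the corresponding statement for values, by induction on the typing derivation and for all $\theta$.
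\begin{itemize}
\item Variables, $\tup{}$, pairs, injections and folds follow directly from the clauses.
\item For $\lambda x.t$, the induction hypothesis and $(\lambda x.t)x\to t$ give the clause for functions. For $\Lambda.t$, use the induction hypothesis at $\theta[\alpha\mapsto P]$ for each candidate $P$, and $(\Lambda.t)[\,]\to t$.
\item The rules (return) and (let) cover the corresponding computations. Application follows from the definition of $\multimap$.
\item The computations $v.i$ and $\unfold v$ have the same evaluation as $\ret(p_iv)$ and $\ret(\unf\,v)$. So the clauses, (return) and (C1) apply.
\item For $\gamma(v)$, use stability, Proposition~\ref{prop:laws} and (C2).
\item For $\mathsf{case}\;v\;\mathsf{of}\;(x.t_i)_i$ with $v:\tau_1+\tau_2$, consider the predicate
\[
\{z\mid\forall\vec x\in R(\Gamma\theta).\ (\mathsf{case}\;z\;\mathsf{of}\;(x.t_i)_i)\in R\un{\sigma\theta}\}.
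\]
It is closed by Lemma~\ref{lem:closed}. It contains $\inj_ix$ for $x\in R(\tau_i\theta)$, by the induction hypothesis and (C1). So it contains $R(\tau_1\theta+\tau_2\theta)$, and we apply the induction hypothesis for $v$.
\item For $v[\,]:\sigma[\tau/\alpha]$, take the candidate $P=R(\tau\theta)$. Put $\theta_1=\theta[\alpha\mapsto P]$ and $\theta_2=\theta[\alpha\mapsto\tau\theta]$. The clause for universal types gives $v[\,]\in R\un{\sigma\theta_1}$. Lemma~\ref{lem:rigid}, with $(R,R)$ as both pairs, gives $R\un{\sigma\theta_1}=R\un{\sigma\theta_2}$. Finally $\sigma\theta_2=\sigma[\tau/\alpha]\theta$.
\end{itemize}
The last sentence of the theorem is Theorem~\ref{thm:closure}.
\end{proof}

\begin{rem}
If $\ret x\in CP$ entails $x\in P$, as happens for $C=\cT$ in Example~\ref{ex:barr}, then (2) gives uniqueness at every type. For an admissible lifting, the closure does not weaken what the relation says about observations. Indeed, for every program context $x:\sigma\vdash t:\kappa$ with $\kappa$ ground, a stable $R$ built from $\cT$ satisfies $x\in R\sigma\vdash\ev(t)\in\dT(R\kappa)$. This applies to the data of Theorem~\ref{thm:counter} and to Example~\ref{ex:giry}.
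\end{rem}

\section{Differential Relations, Recursively}\label{sec:dif}

\subsection{Sets of Distances}
We recall the fibration of differential relations over $\Set$ from \cite[Section~4]{DG24}. An object over $X$ is a set $V$ of distances with a relation $\rho\subseteq X\times V\times X$. An arrow $(X,V,\rho)\to(X',V',\rho')$ over $u$ is a \emph{derivative} $du:X\times V\to V'$ such that $\rho(x,d,y)$ implies $\rho'(ux,du(x,d),uy)$.

We use two results proved there. First, this fibration is logical. Second, every monad on $\Set$ has a strong \emph{coupling-based} lifting to it. The distances of the lifted object are the elements of $T(X\times V)$. A triple $(a,d,b)$ is related if some element of $T\rho$ projects to $a$ on the first coordinate, to $d$ on the first two, and to $b$ on the third.

\begin{prop}\label{prop:dr}
The fibration of differential relations over $\Set$ is complete. The coupling-based lifting is continuous for the partiality monad and admissible for the powerset monad.
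\end{prop}
\begin{proof}
For $x\in X$ and $J\subseteq X$, call $(x,J)$ \emph{bounded} in $(X,V,\rho)$ if there is $d\in V$ with $\rho(x,d,y)$ for all $y\in J$. By the axiom of choice, a function has a derivative exactly when it maps bounded pairs to bounded pairs. So a predicate on $X$ is determined by its set of bounded pairs, and predicates form a set. Given a family $(X,V_i,\rho_i)$, take the distances $\prod_iV_i$ and the conjunction of the $\rho_i$. Its bounded pairs are those bounded in every member, so it is their meet. A pair $(x,J)$ is bounded in $u^*P$ exactly when $(ux,uJ)$ is bounded in $P$, so reindexing preserves meets.

For partiality, $(a,J)$ is bounded in $\dT P$ exactly when $J$ is empty, or $a=\bot$ and $J=\{\bot\}$, or $(a,J)$ avoids $\bot$ and is bounded in $P$. In particular $\dT P$ contains $\bot$. Take data as in Definition~\ref{def:cont}, and let $(i,J)$, with $J$ nonempty, be bounded in every $(Tg_n\circ a_n)^*\dT P$. If $a(i)=\bot$, then $a_n(J)=\{\bot\}$ for all $n$, so $a(J)=\{\bot\}$. Otherwise $a_n(i)$ is defined for all $n$ beyond some $m$. For these $n$, the map $a_n$ is defined and equal to $a$ on $\{i\}\cup J$, and $(a(i),a(J))$ is bounded in $g_n^*P$. It is therefore bounded in $g^*P$, as required.

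For the powerset, the empty set is a coupling, and a union of couplings is a coupling of the unions. So if $d_n$ bounds $(a_n(i),a_n(J))$ for each $n$, then $\bigcup_nd_n$ bounds $(a(i),a(J))$.
\end{proof}

Theorem~\ref{thm:main} now gives the following result.

\begin{cor}\label{cor:dlr}
Take an ordered monad on $\Set$, a lifting of it to differential relations, and differential relations on the base types for which the effects have derivatives. Then there is a differential logical relation on all types of the calculus, and every term has a derivative. For the coupling-based lifting of partiality, the relation satisfies \eqref{eq:dg} at every type.
\end{cor}

\begin{rem}
The clauses are equations between predicates, so their two sides are connected by translations of distances in both directions. They cannot be strengthened to isomorphisms in the fibre. Take the partiality monad and $D=\mu\alpha.\alpha\to1$, and let $V$ be the set of distances at $D$. The distances at $D\to1$ are the functions from $SD\times V$ to a two-element set. Since $SD$ is nonempty, an isomorphism would contradict Cantor's theorem.
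\end{rem}

\subsection{Programs as Distances: The Stochastic Case}
Corollary~\ref{cor:dlr} asserts that derivatives exist. This carries information when distances are required to be finite, but it does not compute them. A second instance of Theorem~\ref{thm:main} does compute them, and it works over measurable spaces. As in forward-mode automatic differentiation \cite{HSV20}, we run the program itself on enriched base values.

Take $\B=\Meas^3$ and the lifting of Example~\ref{ex:giry} for the closed convex set
\[
H=\{(a,b,c)\in[0,1]^3\mid|a-c|+b\le1\}.
\]
Take one base type $\mathbf R$, with
\[
S\mathbf R=(\mathbb R,\ \mathbb R\times[0,\infty],\ \mathbb R),\qquad
R\mathbf R=\{(r,(r,\varepsilon),r')\mid|r-r'|\le\varepsilon\}.
\]
The middle component of $S\sigma$ consists of the values whose constants are reals with an error bound. We regard such a value as a point together with a distance from it. The clause for functions is then the differential one: $(f,d,g)$ is related if $(fv,de,gw)$ is related whenever $(v,e,w)$ is. The following effects are stable.
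\begin{itemize}
\item Let $\phi:\mathbb R^k\to\mathbb R$ be measurable. Let $\partial\phi$ be a measurable function with $|\phi(\vec r)-\phi(\vec r\,')|\le\partial\phi(\vec r,\vec\varepsilon)$ whenever $|r_i-r_i'|\le\varepsilon_i$ for all $i$. Interpret the operation by $\phi$ in the outer components and by $(\phi,\partial\phi)$ in the middle. It is stable because $\eta$ preserves predicates.
\item Interpret sampling by the uniform measure on $[0,1]$, with error $0$ in the middle. It is stable because $H$ is closed and convex.
\item Interpret the test $r>0$ as usual in the outer components. In the middle, return its result at $r$ if $|r|>\varepsilon$, and the zero measure otherwise. In the first case all three results agree. The second case is stable because $(a,0,c)\in H$ for all $a,c\in[0,1]$.
\end{itemize}

\begin{cor}\label{cor:stoch}
For these effects and $C=\cT$, there is a logical relation in which every closed program $t$ is a self-distance of itself, that is, $(t,t,t)$ is related. Moreover, if $(t,d,s)\in R\un{\mathbf R}$, then for every $1$-Lipschitz function $f:\mathbb R\to[0,1]$,
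\[
\Bigl|\int f\;\mathrm d\,\ev(t)-\int f\;\mathrm d\,\ev(s)\Bigr|\le1-\int\max(0,1-\varepsilon)\;\mathrm d\,\ev(d)(r,\varepsilon).
\]
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:main}. The lifting is admissible, so $R\un{\mathbf R}=\ev^*\dT(R\mathbf R)$. The triple consisting of $f$, the map $(r,\varepsilon)\mapsto\max(0,1-\varepsilon)$, and $f$ is a test for $R\mathbf R$, because $|f(r)-f(r')|\le\min(1,\varepsilon)$ on that relation. Applying this test gives the inequality.
\end{proof}

\section{Conclusion and Future Work}
The fibrational fundamental lemma extends to recursive and polymorphic types without step-indices. For continuous liftings the clauses of \cite{DG24} are kept unchanged. For other liftings the clause for computations is replaced by its closure, and Theorem~\ref{thm:counter} shows that a change is unavoidable even for an admissible lifting.

Two questions remain. Theorem~\ref{thm:closure} characterises the liftings that need no closure, but the characterisation refers to the syntax. Continuity is a sufficient condition that does not, and we do not know whether it is necessary. We also do not know whether, for the liftings of Example~\ref{ex:giry}, there is a relation that satisfies \eqref{eq:dg} at all types together with the equations for recursive types.

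\end{document}
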